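\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\skp}[2]{\langle #1,#2\rangle}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\hy}{\mathrm{h}}
\newcommand{\el}{\mathrm{e}}
\newcommand{\nil}{\mathrm{n}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\sloppy
\title[Exponents of operator-stable self-similar fields]{The exponents of operator-stable and operator-self-similar random fields}
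\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all triples of matrices $(E,D,B)$ for which there is a full, stochastically continuous random field with stationary increments that is $(E,D)$-operator-self-similar and operator-stable with exponent $B$. Neither commutativity nor diagonalizability is assumed. Below a sharp spectral bound the fields are given by a mixed moving average. On the bound itself the answer depends on the Jordan structure, and some of the fields are built from multiplicative cascades.
\end{abstract}
\maketitle

\section{Introduction}
Self-similar processes with stationary increments are the standard models for data without a characteristic scale. A basic question about any class of such processes is which scaling exponents can occur. For real-valued $\alpha$-stable processes on the line the answer is classical: the possible Hurst indices are exactly $0<H\le\max\{1,1/\alpha\}$, see Chapter 7 of \cite{ST}.

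A random field $\mathbb{X}=\{X(t):t\in\R^d\}$ with values in $\R^m$ is called \textit{$(E,D)$-operator-self-similar} if
\begin{equation}\label{eq:oss}
\{X(r^Et):t\in\R^d\}\overset{fdd}{=}\{r^DX(t):t\in\R^d\}\quad\text{for all }r>0.
\end{equation}
Examples with $\alpha$-stable marginals were constructed in \cite{BMS} for $m=1$ and in \cite{LX} for general $m$. Operator-stable marginals, whose tails are governed by a third matrix $B$, were treated in \cite{MM} for $d=1$, and by Kremer and Scheffler \cite{KS} in general. Write $\lambda_A$ and $\Lambda_A$ for the smallest and the largest real part of an eigenvalue of $A$, and let $q$ be the trace of $E$. By Theorem 4.2 of \cite{KS} the moving average
\[
X(t)=\int_{\R^d}\left[\phi(t-s)^{D-qB}-\phi(-s)^{D-qB}\right]M(ds)
\]
exists if $\lambda_{D-qB}+\lambda_{qB}>0$ and $\Lambda_{D-qB}+\Lambda_{qB}<\beta$. Here $M$ is an operator-stable random measure, and $\beta$ is a regularity index of the $E$-homogeneous function $\phi$, which cannot exceed $\lambda_E$ (see \cite{BMS}). By Theorem 5.1 of \cite{KS} a harmonizable representation exists if $\Lambda_D<\lambda_E$. In both cases self-similarity and operator-stability are obtained when $D$ and $B$ commute. Together these results therefore cover the range
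\begin{equation}\label{eq:old}
DB=BD,\qquad \Lambda_D<\lambda_E .
\end{equation}
Commutativity is also assumed for the scaling properties of the tempered fields in \cite{DKS}. The exponents of one given field are described in \cite{DMP}, but this does not tell which exponents belong to some field.

In this paper we replace \eqref{eq:old} by a necessary and sufficient condition, Theorem \ref{thm:main}. It has three parts. First, $D$ and $B$ have to commute, but only up to rotations. Second, on a joint spectral subspace where the eigenvalues of $D$ and $B$ have real parts $h$ and $b$, the sharp bound is
\begin{equation}\label{eq:new}
h\le\lambda_E\max\{1,b\}.
\end{equation}
Third, equality in \eqref{eq:new} restricts the nilpotent parts of all three matrices. These restrictions are rigid unless $b=1$. For $b=1$ there is a large family of solutions which lie between the linear process and the L\'evy process, and we find all the exponents that occur.

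Section 2 collects the tools, and Section 3 states the classification and gives examples. Section 4 contains a moving-average representation for the whole range in which \eqref{eq:new} is strict. Section 5 constructs the fields for the case of equality, and Section 6 proves that there are no further exponents. The origins of the methods are indicated where they are used.

\section{Operator-stable distributions and random fields}
We follow the notation of \cite{KS} and refer to \cite{MS} for the facts on matrices and operator-stable laws recalled here. Constants $C$ may change from line to line. Let $Q(\R^m)$ be the set of matrices with $\lambda_A>0$. For $A\in Q(\R^m)$ each $x\ne0$ has polar coordinates $x=\tau_A(x)^Al_A(x)$, where $l_A(x)$ belongs to the unit sphere $S_A$ of a suitable norm. For small $\eps>0$ we have
\begin{equation}\label{eq:growth}
\begin{split}
\norm{r^A}&\le C\max\{r^{\lambda_A-\eps},r^{\Lambda_A+\eps}\},\\
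\tau_A(x)&\le C\max\{\norm{x}^{1/\Lambda_A-\eps},\norm{x}^{1/\lambda_A+\eps}\}.
\end{split}
\end{equation}

A random vector $Z$ is \textit{operator-stable} if for every $n$ it has the law of $A_n(Z_1+\dots+Z_n)+a_n$, with independent copies $Z_j$, an invertible matrix $A_n$ and a vector $a_n$. It has \textit{exponent} $B\in Q(\R^m)$ if one can take $A_n=n^{-B}$. For symmetric $Z$ this means that $Z$ is infinitely divisible and that its log-characteristic function $\psi\le0$ satisfies
\begin{equation}\label{eq:psi}
r\psi(u)=\psi(r^{B^*}u),\quad r>0.\qquad\text{In particular }|\psi(u)|\le C\tau_{B^*}(u).
\end{equation}
The L\'evy measure $\nu$ then satisfies $r^B\nu=r\cdot\nu$, where the left side is an image measure. Hence there is a finite measure $\sigma$ on $S_B$ with
\begin{equation}\label{eq:polar}
\int g\,d\nu=\int_{S_B}\int_0^\infty g(r^Bx)\,r^{-2}\,dr\,\sigma(dx),\qquad g\ge0.
\end{equation}
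The zero set of $\psi$ is a closed subgroup that is invariant under all $r^{B^*}$. It is therefore connected, and so it is a $B^*$-invariant linear subspace. Thus $Z$ is \textit{full}, that is, not concentrated on a hyperplane, if and only if $\psi(u)<0$ for all $u\neq0$. In that case $\lambda_B\ge1/2$, the eigenvalues of $B$ with real part $1/2$ are semisimple, and there is no Gaussian component if $\lambda_B>1/2$ (Theorem 7.2.1 in \cite{MS}).

A field is called \textit{full} if $X(t)$ is full for each $t\ne0$. A field with symmetric infinitely divisible finite-dimensional distributions is described by
\[
\Psi(\bu;\bt)=\log\Ex\exp\Big(\mathrm{i}\sum_j\skp{u_j}{X(t_j)}\Big),\quad \bu=(u_1,\dots,u_k),\ \bt=(t_1,\dots,t_k).
\]
Matrices act on $\bu$ and $\bt$ componentwise, and we write $\Psi(u;t)$ if $k=1$. If in addition $X(0)=0$ and the increments are stationary, we speak of an \textit{SID field}. The function $\sqrt{|\Psi|}$ is subadditive in $\bu$, as is the square root of any real negative definite function. For an SID field $\sqrt{|\Psi(u;t)|}$ is therefore subadditive in $t$ as well.

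By the theorems of Schoenberg, Bochner and Kolmogorov, a consistent real family $\Psi$ with $\Psi(0;\bt)=0$ belongs to such a field if and only if each $-\Psi(\cdot;\bt)$ is negative definite and each $\Psi(\cdot;t)$ is continuous at $0$. Negative definiteness, consistency and stationarity of increments are linear conditions on $\Psi$. So we may form averages of such families, provided that we check continuity at $0$.

\begin{defi}
Let $E\in Q(\R^d)$ and $D,B\in Q(\R^m)$. A \textit{model} for $(E,D,B)$ is a full, stochastically continuous SID field such that
\begin{equation}\label{eq:model}
\Psi(\bu;r^E\bt)=\Psi(r^{D^*}\bu;\bt),\qquad r\Psi(\bu;\bt)=\Psi(r^{B^*}\bu;\bt),\qquad r>0.
\end{equation}
It is \textit{$\G$-invariant}, for a group $\G$ of matrices, if $\Psi(G^*\bu;\bt)=\Psi(\bu;\bt)$ for all $G\in\G$.
\end{defi}
The first identity is \eqref{eq:oss}. The second says that all finite-dimensional distributions are strictly operator-stable with exponent $B\oplus\dots\oplus B$. An SID field satisfying the first identity is stochastically continuous if and only if
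\begin{equation}\label{eq:cont}
\sup_{\norm{t}\le1}|\Psi(u;t)|\to0\quad\text{as }u\to0.
\end{equation}
Indeed, stochastic continuity makes $\Psi(u;t)$ jointly continuous. Conversely, as $t\to0$ we can write $t=r^Et'$ with $\norm{t'}\le1$ and $r\to0$, and then $\Psi(u;t)=\Psi(r^{D^*}u;t')\to0$.

The next lemma turns approximate scaling into exact scaling. We fix an invariant mean $\mathfrak M$ on the bounded functions on the multiplicative semigroup $(0,1]^2$. This is a positive, normalized, linear functional that is invariant under the translations of the semigroup. It exists because the semigroup is abelian.

\begin{lemma}\label{lem:mean}
Let $DB=BD$ and let $\Psi$ belong to an SID field. For $r,s\in(0,1]$ put
\[
\Psi_{r,s}(\bu;\bt)=s^{-1}\Psi(s^{B^*}r^{-D^*}\bu;r^E\bt),
\]
and assume that these functions satisfy \eqref{eq:cont} uniformly in $r$ and $s$. Then $\overline\Psi(\bu;\bt)=\mathfrak M\big[(r,s)\mapsto\Psi_{r,s}(\bu;\bt)\big]$ belongs to a stochastically continuous SID field that satisfies \eqref{eq:model}.
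\end{lemma}
\begin{proof}
Each $\Psi_{r,s}$ belongs to an SID field. By subadditivity in both variables, $\Psi_{r,s}(\bu;\bt)$ is bounded in $(r,s)$, and $\overline\Psi(\cdot;t)$ is continuous at $0$ for every $t$. So $\overline\Psi$ belongs to an SID field and satisfies \eqref{eq:cont}. For $c\le1$ we have $\Psi_{r,s}(c^{-D^*}\bu;c^E\bt)=\Psi_{cr,s}(\bu;\bt)$ and $c^{-1}\Psi_{r,s}(c^{B^*}\bu;\bt)=\Psi_{r,cs}(\bu;\bt)$. Invariance of $\mathfrak M$ gives \eqref{eq:model} for $r\le1$, and hence for all $r>0$.
\end{proof}

\section{Realizable exponents}\label{sec:main}
We use the notion of operator-stability from Definition 4.1 in \cite{KS}, which asks for less than \eqref{eq:model}.

\begin{defi}
A triple $E\in Q(\R^d)$, $D,B\in Q(\R^m)$ is \textit{realizable} if there is a full, stochastically continuous, $(E,D)$-operator-self-similar field with stationary increments such that all finite-dimensional distributions are operator-stable and every real linear combination $\sum_jc_jX(t_j)$ has exponent $B$.
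\end{defi}

Every real matrix has a unique Jordan decomposition $A=A_\hy+A_\el+A_\nil$ into commuting parts. Here $A_\hy$ is diagonalizable over $\R$, $A_\el$ is semisimple with purely imaginary spectrum, and $A_\nil$ is nilpotent. All three are polynomials in $A$. We put $A^\circ=A_\hy+A_\nil$, which is $A$ with its rotational part removed. Consider the following condition.
\begin{itemize}
\item[(A)] Each of $D^\circ$ and $B^\circ$ commutes with both $D$ and $B$, and there is an inner product for which both $D_\el$ and $B_\el$ are skew-symmetric.
\end{itemize}
It holds whenever $DB=BD$. Under (A), the closed group $\G$ generated by all $r^{D_\el}$ and $r^{B_\el}$ is compact and commutes with $D^\circ$ and $B^\circ$. Moreover $\R^m$ is the direct sum of the nonzero spaces
\[
V_{h,b}=\ker(D_\hy-hI)\cap\ker(B_\hy-bI),
\]
which we call \textit{blocks}. They are invariant under $\G$, $D$ and $B$. Finally we need the following set of real polynomials, of arbitrary degree:
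\[
\K=\{\theta z:0\le\theta\le1\}\cup\{\theta z+\kappa_2z^2+\kappa_3z^3+\cdots:0<\theta<1,\ \kappa_2>0\}.
\]

\begin{theorem}[Classification]\label{thm:main}
Let $E\in Q(\R^d)$, $D,B\in Q(\R^m)$ and $a=\lambda_E$. The following statements are equivalent.
\begin{itemize}
\item[(i)] The triple $(E,D,B)$ is realizable.
\item[(ii)] There is a model for $(E,D,B)$.
\item[(iii)] Condition \textup{(A)} holds, and every block $V=V_{h,b}$ satisfies the next two conditions, where $N=B_\nil|_V$ and $P=a^{-1}D_\nil|_V$.
\begin{itemize}
\item[(B)] Either $b>1/2$, or $b=1/2$ and $N=0$.
\item[(C)] Either $h<a\max\{1,b\}$, or else $h=a\max\{1,b\}$, all eigenvalues of $E$ with real part $a$ are semisimple, and
\[
\begin{cases}
P=0&\text{if }b<1,\\
V=\sum_{\kappa\in\K}\ker(P-\kappa(N))&\text{if }b=1,\\
P=N&\text{if }b>1.
\end{cases}
\]
\end{itemize}
\end{itemize}
\end{theorem}
Clearly (ii) implies (i). We prove that (iii) implies (ii) in Sections \ref{sec:ma} and \ref{sec:cascade}, and that (i) implies (iii) in Section \ref{sec:nec}. Condition (B) is just the usual restriction on the exponent of a full operator-stable law.

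\begin{example}
(a) For $m=1$ and $0<\alpha\le2$, the triple $(E,H,1/\alpha)$ with $H>0$ is realizable if and only if $H<\lambda_E\max\{1,1/\alpha\}$, or equality holds and the eigenvalues of $E$ with real part $\lambda_E$ are semisimple.

(b) Let $B$ be the exponent of a full operator-stable law, and let $D=cB$ with $c>0$, as in Example 4.4 of \cite{KS}. Then \eqref{eq:old} reads $c<\lambda_E/\Lambda_B$. The true threshold is $c=\lambda_E\max\{1,1/\Lambda_B\}$.

(c) If $D$ and $B$ have real spectra, then $DB=BD$ is necessary. In general it is not. For arbitrary skew-symmetric $K_1,K_2$ the triple $(E,hI+K_1,bI+K_2)$ is realizable whenever $b\ge1/2$ and $0<h<\lambda_E\max\{1,b\}$.

(d) Let $d=1$, $E=1$, $m=4$ and $B=I+N$, where $N$ is a single nilpotent Jordan block. The realizable $D$ with spectrum $\{1\}$ are the matrices
\[
D=I+\theta N+\kappa_2N^2+\kappa_3N^3
\]
for which either $0\le\theta\le1$ and $\kappa_2=\kappa_3=0$, or $0<\theta<1$ and $\kappa_2>0$ with $\kappa_3$ arbitrary. This is because $D$ must commute with $N$ and the $N$-invariant subspaces form a chain.
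\end{example}

\section{Moving-average representation}\label{sec:ma}
In this section and the next we assume (A) and (B). Since $r^D=r^{D^\circ}r^{D_\el}$ and $r^B=r^{B^\circ}r^{B_\el}$, a $\G$-invariant model for $(E,D^\circ,B^\circ)$ is also a model for $(E,D,B)$.

Every $(\G,B^\circ)$-invariant subspace $V$ of a block carries a full, symmetric, $\G$-invariant operator-stable law with exponent $B^\circ$. For $b=1/2$ take a $\G$-invariant nondegenerate centered Gaussian law. For $b>1/2$ take a basis $(e_i)$ of $V$ and the Haar measure $dG$, and put
\[
\psi(u)=\sum_i\int_{\G}\int_0^\infty\big(\cos\skp{u}{Gr^{B^\circ}e_i}-1\big)r^{-2}\,dr\,dG .
\]
The product over the blocks is a law with the same properties on $\R^m$. Let $\mu$ be any such law and $\psi$ its log-characteristic function.

Let $M$ be the independently scattered random measure on $(0,\infty)\times\R^d$ generated by $\mu$ and $\Theta(d\rho,ds)=\rho^{-1}d\rho\,ds$. Since $\mu$ is symmetric, Theorem 2.3 in \cite{KS} shows that a matrix-valued function $f$ is $M$-integrable as soon as $\int|\psi(f^*u)|\,d\Theta$ is finite for all $u$ and tends to $0$ as $u\to0$. The integral then has log-characteristic function $\int\psi(f^*u)\,d\Theta$, and the same holds jointly for several integrands.

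Let $\Pi$ be the spectral projection of $B$ for the eigenvalues with real part at most $1$, and put
\[
\Gamma(s)=\max\{1-\norm s,0\}\,\Pi+\mathbf 1_{\{\norm s\le1\}}(I-\Pi).
\]
Superpositions of dilated pulses go back to Takenaka's fields \cite{Tak} and to random wavelet expansions, see \cite{PT}. Operator-scaled indicator pulses appear in \cite{BDW}. What we need here is that the shape of the pulse is adapted to the spectrum of $B$.

\begin{theorem}[Moving-average representation]\label{thm:ma}
Assume that $h<\lambda_E\max\{1,b\}$ for every block $V_{h,b}$. Then
\[
X(t)=\int_{(0,\infty)\times\R^d}\rho^{D^\circ}\left[\Gamma(\rho^{-E}t-s)-\Gamma(-s)\right]M(d\rho,ds)
\]
exists for all $t\in\R^d$. It defines a $\G$-invariant model for $(E,D^\circ,B^\circ)$, and hence a model for $(E,D,B)$.
\end{theorem}
\begin{proof}
Denote the integrand by $f_t(\rho,s)$ and let $a=\lambda_E$. We bound
\[
T(\rho)=\int_{\R^d}|\psi(f_t(\rho,s)^*u)|\,ds
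\]
for $t$ in a bounded set. As $\sqrt{|\psi|}$ is subadditive, we may assume that $\norm u\le1$ and that $u$ lies in a joint eigenspace of $D_\hy^*$ and $B_\hy^*$, with eigenvalues $h$ and $b$. On this space \eqref{eq:growth} and \eqref{eq:psi} give $|\psi(v)|\le C\max\{\norm v^{1/b-\eps},\norm v^{1/b+\eps}\}$. Moreover $f_t(\rho,s)^*u=g(s)\rho^{D^{\circ*}}u$, where $g$ is a scalar function with $|g|\le1$ that vanishes outside two unit balls. Hence
\[
T(\rho)\le C\big(\norm u\rho^{h-\eps}\big)^{1/b-\eps},\qquad\rho\le1.
\]
For $\rho\ge1$ we have $\norm{\rho^{-E}t}\le C\rho^{\eps-a}$. If $b\le1$, then $h<a$ and $|g|\le C\rho^{\eps-a}$, so
\[
T(\rho)\le C\big(\norm u\rho^{h-a+2\eps}\big)^{1/b-\eps}.
\]
If $b>1$, then $h/b<a$ and $|g|$ is the indicator of a set of measure at most $C\rho^{\eps-a}$, so
\[
T(\rho)\le C\norm u^{1/b-\eps}\rho^{(h+\eps)(1/b+\eps)+\eps-a}.
\]
For small $\eps$ it follows that $\int_0^\infty T(\rho)\rho^{-1}d\rho\le C\norm u^{1/b-\eps}$. This proves existence and \eqref{eq:cont}.

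We have $\Psi(\bu;\bt)=\int\psi(\sum_jf_{t_j}^*u_j)\,d\Theta$. The substitution $s\mapsto s+\rho^{-E}t_0$ shows that the increments are stationary. The substitution $\rho\mapsto r\rho$ gives the first identity in \eqref{eq:model}. The second identity and the $\G$-invariance hold because $f_t$ commutes with $B^\circ$ and $\G$. Finally let $t\ne0$. For small $\rho$ and $\norm s<1$ the matrix $f_t(\rho,s)=-\rho^{D^\circ}\Gamma(-s)$ is invertible. So $\Psi(u;t)<0$ for $u\ne0$, and the field is full.
\end{proof}

\section{Cascade construction}\label{sec:cascade}
We turn to equality in \eqref{eq:new}. The main task is to realize each polynomial in $\K$ when $d=1$. For this we use a multiplicative cascade in the sense of Mandelbrot and Kahane--Peyri\`ere \cite{KP}, whose weights are raised to the matrix power $B$. Congruences below are between power series in $z$, and we set $0^{1+z}=0$ and $0^B=0$.

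\begin{lemma}\label{lem:weights}
Let $\kappa\in\K$ with $\theta=\kappa'(0)<1$, and let $k\ge1$. There are an integer $n\ge2$ and a random variable $w$ with finitely many values in $[0,1)$ such that
\[
n\,\Ex w^{1+z}\equiv n^{\kappa(z)-z}\pmod{z^k}.
\]
\end{lemma}
\begin{proof}
Put $L=\log n$. For large $n$ we first find a random variable $Z$ with finitely many values such that
\[
\Ex e^{Zz}\equiv n^{\kappa(z)-\theta z}\pmod{z^k},\qquad|Z|\le C\sqrt L .
\]
If $\kappa(z)=\theta z$, take $Z=0$. Otherwise $\theta>0$ and $\kappa_2>0$. The moments of $Z/\sqrt L$ of order less than $k$ are prescribed by the series $\exp(\kappa_2z^2+L^{-1/2}\kappa_3z^3+\cdots)$. As $n\to\infty$ they converge to the moments of a centered normal law with variance $2\kappa_2$. Gauss quadrature provides $k$ distinct nodes with positive weights that reproduce these normal moments. For fixed nodes the weights are linear functions of the moments of order $0,\dots,k-1$, because the Vandermonde matrix is invertible. Thus they remain positive for large $n$, and this gives $Z$.

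For each value $c$ of $Z$, let $w=n^{\theta-1}e^c$ with probability $n^{-\theta}e^{-c}\,\mathbb P(Z=c)$. Let $w=0$ with the remaining probability. For large $n$ the listed probabilities add up to at most $1$, and $w<1$. Finally $n\Ex w^{1+z}=n^{(\theta-1)z}\Ex e^{Zz}$.
\end{proof}

\begin{theorem}[Cascade construction]\label{thm:cascade}
Let $N$ be a nilpotent operator on $V$ that commutes with the compact group $\G$, and let $\kappa\in\K$. Put $B=I+N$ and $D=I+\kappa(N)$. Then there is a $\G$-invariant model for $(1,D,B)$, indexed by $\R$.
\end{theorem}
\begin{proof}
Let $\mu$ and $\psi$ be as in Section \ref{sec:ma}. If $\kappa(z)=z$, take the two-sided L\'evy process generated by $\mu$. Otherwise $\theta<1$. Apply Lemma \ref{lem:weights} with $k=\dim V$ to obtain
\begin{equation}\label{eq:w}
n\Ex w=1,\qquad n\Ex w^B=n^{D-B}.
\end{equation}
Attach independent copies of $w$ to the proper $n$-adic subintervals of $[0,1)$. Let $\pi_J$ be the product of the copies attached to $J$ and to its ancestors, so that $\Ex\pi_J=|J|$. Put $A_J=\pi_J^B|J|^{D-B}$, which is a polynomial in $N$. By \eqref{eq:w} the sums $\sum_{|J|=n^{-j}}A_J$ form a martingale in $j$.

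If $|J|=n^{-j}$ and $\pi_J>0$, then $|\log\pi_J|\le Cj$. Hence $\norm{A_J}\le C(1+j)^k\pi_J$. Given the first $j$ generations, the next martingale increment is a sum of independent centered terms, one for each such $J$. Its second moment is therefore at most $C(1+j)^{2k}(n\Ex w^2)^j$. Since $n\Ex w^2\le\max w<1$, the martingale converges in $L^2$. So the limits
\[
F(J)=\lim_{j\to\infty}\sum_{J'\subset J,\ |J'|=n^{-j}}A_{J'}
\]
exist in $L^2$ and are additive in $J$. Also $F(J)=A_JF_J$, where $F_J$ is independent of $\pi_J$ and has the law of $F([0,1))$. We extend $F$ to the $n$-adic intervals of $\R$ with period $1$. For $n$-adic rationals $t$ let $F(t)$ be the function with these increments and with $F(0)=0$.

Put $\chi(u)=\norm u^{1/2}+\norm u^2$, so that $|\psi|\le C\chi$. Since $F(t)\in L^2$, the family $\Ex\psi(\sum_jF(t_j)^*u_j)$ defines a symmetric infinitely divisible process $Y_0$ on the $n$-adic rationals. It is $\G$-invariant and satisfies the second identity in \eqref{eq:model}. Let $\psi_{s,t}$ be the log-characteristic function of $Y_0(t)-Y_0(s)$. For an $n$-adic interval $J=[s,t)$ with $|J|\le1$, \eqref{eq:psi} gives
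\[
\psi_{s,t}(u)=\Ex\Big[\frac{\pi_J}{|J|}\,\psi\big(F_J^*|J|^{D^*}u\big)\Big]=\Ex\psi\big(F_J^*|J|^{D^*}u\big).
\]
Thus $|\psi_{s,t}(u)|\le C\chi(|J|^{D^*}u)$.

Now let $s<t$ be any $n$-adic rationals with $\delta=t-s\le1$. Then $[s,t)$ is a disjoint union of $n$-adic intervals $J$, at most $2n$ of each length. For each of them \eqref{eq:growth} gives $\chi(|J|^{D^*}u)\le C(|J|/\delta)^{1/4}\chi(\delta^{D^*}u)$. Summing the square roots, we get
\begin{equation}\label{eq:chain}
|\psi_{s,t}(u)|\le C\chi\big((t-s)^{D^*}u\big),\qquad0<t-s\le1.
\end{equation}
Hence $Y_0$ extends to a stochastically continuous process on $\R$, for which \eqref{eq:chain} still holds.

If $N^*u=0$, then $F(J)^*u$ is a nonnegative random multiple of $u$, and the multiplier has mean $|J|$. Moreover $\psi(cu)=c\psi(u)$ for $c\ge0$. Therefore
\begin{equation}\label{eq:top}
\psi_{s,t}(u)=(t-s)\psi(u)\quad\text{for }s<t,\ u\in\ker N^*.
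\end{equation}

Let $\Psi$ be the average over $s\in[0,1]$ of the log-characteristic functions of the processes $Y_0(s+\cdot)-Y_0(s)$. By periodicity it belongs to an SID process. By \eqref{eq:chain}, the functions in Lemma \ref{lem:mean} satisfy
\[
|\Psi_{r,s}(u;t)|=|\Psi(r^{-D^*}u;rt)|\le C\chi(|t|^{D^*}u),\qquad0<|t|\le1.
\]
So the lemma applies, and the resulting $\overline\Psi$ is $\G$-invariant. For $u\in\ker N^*$ we have $D^*u=u$, and \eqref{eq:top} yields $\overline\Psi(u;t)=|t|\psi(u)$. For $t\ne0$ the zero set of $\overline\Psi(\cdot;t)$ is thus an $N^*$-invariant subspace that meets $\ker N^*$ only in $0$. It is therefore trivial, and the process is full.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, (iii)$\Rightarrow$(ii)]
Suppose that finitely many invariant subspaces carry independent models. Their sum is a model on the span of these subspaces. So it suffices to find a $\G$-invariant model for $(E,D^\circ,B^\circ)$ on each block $V=V_{h,b}$. By Theorem \ref{thm:ma} we may assume that $h=a\max\{1,b\}$.

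There is a $\G$-invariant model $Y$ for $(1,D^\circ/a,B^\circ)$ on $V$:
\begin{itemize}
\item If $b<1$, then $D^\circ/a=I$. Take $Y(t)=tZ$, where $Z$ has law $\mu$.
\item If $b>1$, then $D^\circ/a=B^\circ$. Take the two-sided L\'evy process generated by $\mu$.
\item If $b=1$, then finitely many of the spaces $\ker(P-\kappa(N))$ span $V$. They are invariant under $N$, $P$ and $\G$, and Theorem \ref{thm:cascade} applies to each of them.
\end{itemize}

Write $\R^d=W\oplus W'$, where $W=\ker(E_\hy-aI)$ and $W'$ is the sum of the other eigenspaces of $E_\hy$. By (C) we have $E=aI+E_\el$ on $W$. Choose an inner product on $W$ for which $E_\el$ is skew-symmetric, and let $d\omega$ be the uniform distribution on its unit sphere. For $t_j\in W$ put
\[
\Psi_1(\bu;\bt)=\int\Psi_Y\big(\bu;\skp\omega{t_1},\dots,\skp\omega{t_k}\big)\,d\omega .
\]
Since $r^E$ is $r^a$ times a rotation of $W$, this defines a $\G$-invariant model $X_1$ for $(E|_W,D^\circ,B^\circ)$. If $W'=0$ we are done. Otherwise $\lambda_{E|W'}>a$, so Theorem \ref{thm:ma} gives an independent $\G$-invariant model $X_2$ indexed by $W'$. Then $X(t+t')=X_1(t)+X_2(t')$, for $t\in W$ and $t'\in W'$, is the required model.
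\end{proof}

\section{Necessary conditions}\label{sec:nec}
We first remove the rotations. Averaging an exponent over a symmetry group is a known device, see \cite{HJV} and \cite{DMP}. Here we apply it to $D$ and $B$ at the same time.

\begin{prop}\label{prop:red}
If $(E,D,B)$ is realizable, then \textup{(A)} holds and there is a model for $(E^\circ,D^\circ,B^\circ)$.
\end{prop}
\begin{proof}
Subtracting an independent copy, we may assume that the given field is an SID field. Note that $X(0)=0$ by \eqref{eq:oss}. Let $\mathcal L$ be the set of laws of the real linear combinations $\sum_jc_jX(t_j)$. Then $r^D\mathcal L=\mathcal L$, and for $\mu\in\mathcal L$ the image $s^B\mu$ is the convolution power $\mu^s$.

Let $\mathcal S$ be the group of invertible matrices that fix every $\mu\in\mathcal L$. It is compact, because the symmetry group of a full law is compact (see \cite{MS}). Let $\mathfrak s$ be its Lie algebra. For $A\in\mathcal S$ the matrices
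\[
A^{-1}r^{-D}Ar^D,\qquad A^{-1}s^{-B}As^B,\qquad s^{-B}r^{-D}s^Br^D
\]
belong to $\mathcal S$. Differentiation shows that $D-A^{-1}DA$, $B-A^{-1}BA$ and $[D,B]$ belong to $\mathfrak s$. Let $D_0$ and $B_0$ be the Haar averages of $A^{-1}DA$ and $A^{-1}BA$. They commute with $\mathcal S$, and $K_1=D-D_0$ and $K_2=B-B_0$ lie in $\mathfrak s$. Hence
\[
K:=[D_0,B_0]=[D,B]-[K_1,K_2]\in\mathfrak s .
\]
As $K$ commutes with $D_0$, the trace of $K^2=K[D_0,B_0]$ is zero. But $K$ is skew-symmetric for an $\mathcal S$-invariant inner product, so $K=0$.

The group $\mathcal S$ and the one-parameter groups generated by $(D_0)_\el$ and $(B_0)_\el$ are bounded and commute with each other. So they lie in one compact group that commutes with $D_0^\circ$ and $B_0^\circ$. Its Lie algebra contains $(D_0)_\el+K_1$ and $(B_0)_\el+K_2$. By uniqueness of the Jordan decomposition these two matrices are $D_\el$ and $B_\el$, and $D^\circ=D_0^\circ$, $B^\circ=B_0^\circ$. This proves (A).

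Now form the functions $\Psi_{r,s}$ of Lemma \ref{lem:mean} for the triple $(E^\circ,D^\circ,B^\circ)$. By \eqref{eq:oss}, by \eqref{eq:psi} for a single vector $X(t)$, and by (A),
\[
\Psi_{r,s}(u;t)=\Psi\big(s^{-B_\el^*}r^{D_\el^*}u;\,r^{-E_\el}t\big).
\]
The matrices on the right range over relatively compact groups. The function $\Psi(u;t)$ is jointly continuous, vanishes for $u=0$, and is negative for $u\neq0$, $t\ne0$. So the lemma applies, and $\overline\Psi(u;t)<0$ for $u\neq0$, $t\ne0$.
\end{proof}

The next proposition settles everything except the Jordan structure for $b=1$. Its first part is a scalar argument, of the same kind as the criterion for homogeneous distances in \cite{LN}.

\begin{prop}\label{prop:bound}
Let $E$ have real spectrum and $\lambda_E=1$. Let $N,P$ be commuting nilpotent operators on $V\ne0$, and suppose that there is a model for $(E,hI+P,bI+N)$. Then $h\le\max\{1,b\}$. In the case of equality, the eigenvalue $1$ of $E$ is semisimple, $P=0$ if $b<1$, and $P=N$ if $b>1$.
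\end{prop}
\begin{proof}
Choose $u\ne0$ with $N^*u=P^*u=0$. Then $\skp u{X(t)}$ is a symmetric $\alpha$-stable field with $\alpha=1/b$. The scale parameter of jointly symmetric $\alpha$-stable variables, raised to the power $\min\{1,\alpha\}$, is subadditive (see Chapter 2 of \cite{ST}). Hence $\delta(t)=|\Psi(u;t)|^{\min\{1,b\}}$ is subadditive. It is also continuous, and positive for $t\neq0$. Thus
\[
\delta(t)\le C(1+\norm t),\qquad\delta(r^Et)=r^{h/\max\{1,b\}}\delta(t).
\]
Take $e\ne0$ with $Ee=e$. Setting $t=e$ and letting $r\to\infty$ gives $h\le\max\{1,b\}$.

Assume equality from now on. If $Ee'=e'+e$ for some eigenvector $e$ as above, then $r^Ee'=re'+(r\log r)e$. For $r>1$ this gives
\[
(r\log r)\,\delta(e)\le\delta(r^Ee')+\delta(-re')\le Cr,
\]
which is absurd. So the eigenvalue $1$ is semisimple.

Put $D=hI+P$, $B=bI+N$ and $Y(s)=X(se)$. For $n\in\N$ the vector $Y(n)$ has the law of $n^DY(1)$. It is also a sum of $n$ increments, each with the law of $Y(1)$. We use the fact that $\norm{n^Ax}\to\infty$ whenever $A$ is nilpotent and $Ax\ne0$.

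If $b<1$, then $\Ex\norm{Y(1)}<\infty$ by \eqref{eq:polar}. The triangle inequality gives $\Ex\norm{n^PY(1)}\le\Ex\norm{Y(1)}$. By Fatou's lemma $PY(1)=0$ a.s., and fullness gives $P=0$.

If $b>1$, let $\nu$ be the L\'evy measure of $Y(1)$. The function $g(x)=\min\{1,\norm x\}$ is subadditive, and it is $\nu$-integrable by \eqref{eq:polar}. Integration against the joint L\'evy measure of the $n$ increments yields
\[
\int g(n^{P-N}x)\,\nu(dx)=\int g(n^{-B}n^Dx)\,\nu(dx)\le n\int g(n^{-B}x)\,\nu(dx)=\int g\,d\nu .
\]
By Fatou's lemma the set $\{x:(P-N)x\ne0\}$ has finite measure. It is invariant under $r^B$, so its measure is zero. There is no Gaussian component, and fullness gives $P=N$.
\end{proof}

\begin{theorem}\label{thm:crit}
Let $N,P$ be commuting nilpotent operators on $V$. If there is a model $Y$ for $(1,I+P,I+N)$, then $V=\sum_{\kappa\in\K}\ker(P-\kappa(N))$.
\end{theorem}
For the proof we extract something like a cascade from $Y$. The starting point is equality in a triangle inequality, in the spirit of \cite{ST90}. We then zoom in towards a typical point, as in Furstenberg's CP-chains \cite{Fu}. The coefficient $\theta$ turns out to be determined by an entropy, and $\kappa_2$ by the variance of a martingale difference. Put $B=I+N$, $V_0=V$ and $V_{j+1}=NV_j+PV_j$. Then $V_j=0$ for large $j$.

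\begin{lemma}\label{lem:chain}
Let $y\ne0$ be a linear form on $V$ that vanishes on $V_1$. There are random vectors $\zeta,\zeta'$ in $\{y=1\}$, a random variable $p\in(0,1]$ and a $\sigma$-field $\mathcal F$ with the following properties, where $\Ex_0=\Ex(\,\cdot\,|\mathcal F)$.
\begin{itemize}
\item[(a)] $\zeta$ and $\zeta'$ have the same law, and $\Ex\tau_B(\zeta)<\infty$.
\item[(b)] $\zeta$ is $\mathcal F$-measurable. Given $\mathcal F$, the pair $(p,\zeta')$ results from choosing one of two outcomes, with probabilities $p_0$ and $p_1=1-p_0$, and $p$ is the probability of the chosen outcome.
\item[(c)] $\Ex_0(p^N\zeta')=2^{P-N}\zeta$.
\item[(d)] If $g$ is measurable and $g(\zeta')=g(\zeta)$ a.s., then $g(\zeta)$ is a.s. constant.
\end{itemize}
\end{lemma}
By (b), $\Ex_0$ is a sum of at most two terms, so it needs no integrability.
\begin{proof}
Write the L\'evy measure of $(Y(1),Y(2)-Y(1))$ as in \eqref{eq:polar}, with exponent $B\oplus B$. This gives a finite measure $\sigma$ on a compact set of pairs $(x_0,x_1)$. Let $\nu$ be the L\'evy measure of $Y(1)$, and let $F\ge0$ be measurable with $F(r^Bx)=rF(x)$. The vectors $Y(1)$, $Y(2)-Y(1)$ and $2^{-B}2^{N-P}Y(2)$ have the same law. Computing $\nu\{F>1\}$ from each of them, we get
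\begin{equation}\label{eq:balance}
\int F\big(2^{N-P}(x_0+x_1)\big)\,d\sigma=\int\big[F(x_0)+F(x_1)\big]\,d\sigma=2\nu\{F>1\}.
\end{equation}

For $x\in V_j$ let $F_j(x)$ be a Euclidean norm of the class of $x$ in $V_j/V_{j+1}$, and let $F_j=0$ outside $V_j$. Then $F_j$ is homogeneous as above and invariant under $2^{N-P}$. So
\begin{equation}\label{eq:defect}
\int\big[F_j(x_0)+F_j(x_1)-F_j(x_0+x_1)\big]\,d\sigma=0.
\end{equation}
We claim that, for almost all pairs, $x_0+x_1\in V_j$ implies $x_0,x_1\in V_j$. This is trivial for $j=0$. If it holds for $j$, the integrand in \eqref{eq:defect} is nonnegative and hence vanishes a.e. This proves the claim for $j+1$. It also shows two more facts for almost all pairs. The classes of $x_0$ and $x_1$ in $V/V_1$ lie on a common ray. And if exactly one of $x_0,x_1$ belongs to $V_j$, then that one belongs to $V_{j+1}$. Consequently,
\begin{equation}\label{eq:sign}
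\text{if }y(x_i)\ne0,\text{ then }y(x_0)y(x_1)>0\text{ or }x_{1-i}=0 .
\end{equation}
Indeed, if the first alternative fails, then $x_{1-i}\in V_1$ and $x_i\notin V_1$. So $x_{1-i}$ lies in every $V_j$.

Choose $(x_0,x_1)$ according to the normalization of the finite measure $y(x_0+x_1)^+\sigma$. This measure is nonzero by \eqref{eq:balance}, symmetry and fullness. Let $\mathcal F$ be generated by the pair. By \eqref{eq:sign} we may then choose $i\in\{0,1\}$ with probability $p_i=y(x_i)/y(x_0+x_1)$. With the notation $[x]=y(x)^{-B}x$ for $y(x)>0$, put
\[
p=p_i,\qquad\zeta=[2^{N-P}(x_0+x_1)],\qquad\zeta'=[x_i].
\]
Then (b) holds. Applying \eqref{eq:balance} to $F(x)=y(x)^+g([x])$ shows that $\Ex g(\zeta)=\Ex g(\zeta')$ for all $g\ge0$. For $g=\tau_B$ we have $F\le\tau_B$, and (a) follows. By \eqref{eq:sign}, $p_i=0$ implies $x_i=0$. Hence $2^{P-N}\zeta=\sum_{p_i>0}p_i^B[x_i]$, which is (c).

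Finally, the conditional law of $(x_0,x_1,i)$ given $\zeta$ defines a Markov kernel from $\zeta$ to $\zeta'$, for which the law of $\zeta$ is invariant. This law is a mixture of ergodic invariant laws. Replace it by a typical one and keep the conditional law. This preserves (a)--(c) and yields (d).
\end{proof}

From now on a prime means that a function of $\zeta$ is evaluated at $\zeta'$.

\begin{lemma}\label{lem:cob}
Let $G$ be a real function of $\zeta$ such that $G'-G$ is integrable. Then $\Ex(G'-G)=0$. If moreover $\Ex_0(G'-G)=0$, then $G$ is a.s. constant.
\end{lemma}
\begin{proof}
Let $\phi_R(s)=\max\{-R,\min\{s,R\}\}$. The variable $\phi_R(G')-\phi_R(G)$ has mean zero and is dominated by $|G'-G|$. Letting $R\to\infty$ proves the first claim. For the second let $\Phi(s)=\sqrt{1+s^2}$, which is Lipschitz and strictly convex, with derivative $\dot\Phi$. The nonnegative variable $\Phi(G')-\Phi(G)-\dot\Phi(G)(G'-G)$ has mean zero by the first claim and the hypothesis. So $G'=G$ a.s., and (d) applies.
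\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
The space $U=\sum_{\kappa\in\K}\ker(P-\kappa(N))$ is invariant under $N$ and $P$. If $U+V_1=V$, then $U+V_j=V$ for all $j$, and so $U=V$. Otherwise we apply Lemma \ref{lem:chain} to a form $y\ne0$ that vanishes on $U+V_1$. We show that $\zeta\in U$ a.s., which contradicts $y(\zeta)=1$.

\textit{Step 1: Reduction to one Jordan block.} Let $W$ be the smallest subspace that is invariant under $N$ and $P$ and contains $\zeta$ a.s. Let $\bar\zeta$ be the class of $\zeta$ in $W/NW$. On this quotient $r^B$ acts as the scalar $r$. Hence $\norm{\bar\zeta}\le C\tau_B(\zeta)$, and $\bar\zeta$ is integrable. By (c) we have $\Ex_0\bar\zeta'=2^P\bar\zeta$, so by Jensen's inequality $\Ex\norm{2^{nP}\bar\zeta}$ is nonincreasing in $n$. Fatou's lemma gives $P\bar\zeta=0$. Now Lemma \ref{lem:cob} shows that $\bar\zeta$ is constant, say the class of $v\in W$. Then $y(v)=1$ and $Pv\in NW$.

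By minimality $W=\R v+NW$, so $W$ is spanned by $v,Nv,N^2v,\dots$. Let $k=\dim W$. We identify $W$ with $\R[z]/(z^k)$, where $v=1$ and $N$ is multiplication by $z$. Then $P=\kappa(N)$ on $W$, for a polynomial
\[
\kappa(z)=\theta z+\kappa_2z^2+\dots+\kappa_{k-1}z^{k-1}.
\]
It remains to prove that $\kappa\in\K$. For $k=1$ we have $\kappa=0$, so let $k\ge2$. Write $\zeta=1+\xi z+\eta z^2+\cdots$ and $\ell=\log p+(1-\theta)\log2$. Then (c) becomes
\begin{equation}\label{eq:eigen}
\Ex_0\big(e^{\ell z}\zeta'\big)\equiv2^{\kappa(z)-\theta z}\zeta\pmod{z^k}.
\end{equation}
By (b), $\Ex_0|\ell|^j$ is bounded by a constant for each $j$.

\textit{Step 2: Integrability.} Let $\tau=\tau_B(\zeta)$ and $L=\log\tau$. Since $\tau^{-B}\zeta\in S_B$, all coefficients of $e^{-Lz}\zeta$ are bounded by $C\tau$. The constant coefficient is $1$. So $\tau$ is bounded below, and every power of $|L|$ is at most $C\tau$. The linear coefficient $\xi-L$ shows that $\xi$ is integrable.

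We also need the following fact. Suppose that $2\le j<k$ and $\zeta\equiv e^{\xi z}+\gamma z^j\pmod{z^{j+1}}$. Put $\lambda=(j-1)\log(1+|\xi|)$ and $H_j(\xi)=(\xi-\lambda)^j/j!$. Then
\begin{equation}\label{eq:int}
\Ex|\xi|^{j-1}<\infty,\qquad\Ex|\gamma+H_j(\xi)|<\infty .
\end{equation}
To see this, note that $e^{-Lz}\zeta\equiv e^{(\xi-L)z}+\gamma z^j\pmod{z^{j+1}}$. The coefficient of $z^{j-1}$ gives $e^\lambda\le C\tau$, which is the first bound. The coefficient of $z^j$ gives $|\gamma+(\xi-L)^j/j!|\le C\tau$. Since $\lambda\geq0$ and $L-\lambda\ge-C$,
\[
|(\xi-L)^j-(\xi-\lambda)^j|\le C\big(e^\lambda|L-\lambda|+|L-\lambda|^j\big)\le Ce^\lambda e^{L-\lambda}=C\tau .
\]
This proves the second bound.

\textit{Step 3: The linear coefficient.} Put $\Delta=\ell+\xi'-\xi$. The coefficient of $z$ in \eqref{eq:eigen} gives $\Ex_0\Delta=0$. Hence $\Ex\ell=0$, that is,
\[
(1-\theta)\log2=\Ex(-p_0\log p_0-p_1\log p_1)\in[0,\log2].
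\]
So $0\le\theta\le1$, which settles the case $k=2$. If $\theta=0$, then $p=1/2$ a.s., and if $\theta=1$, then $p=1$ a.s. In both cases $\ell=0$, and Lemma \ref{lem:cob} applied to $\xi$ gives $\Delta=0$. For $k\geq3$ it now suffices to prove two statements:
\begin{equation}\label{eq:var}
\kappa_2\log2=\tfrac12\Ex\Delta^2,
\end{equation}
and $\kappa(z)=\theta z$ if $\Delta=0$ a.s.

\textit{Step 4: Proof of \eqref{eq:var}.} Let $\Phi_R(s)=\int_0^s\phi_R$, with $\phi_R$ as in the proof of Lemma \ref{lem:cob}, and put
\[
T_R=\Phi_R(\xi+\Delta)-\Phi_R(\xi)-\phi_R(\xi)\Delta .
\]
These variables are nonnegative and integrable, and they increase to $\Delta^2/2$ as $R\to\infty$. Since $\phi_R$ is nondecreasing and $1$-Lipschitz, we have $(\phi_R(\xi+\Delta)-\phi_R(\xi))^2\le2T_R$. Now use $\xi+\Delta=\xi'+\ell$, $\Ex_0\Delta=0$, (a) and the convexity of $\Phi_R$:
\begin{equation}\label{eq:huber}
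\begin{split}
\Ex T_R=\Ex\big[\Phi_R(\xi'+\ell)-\Phi_R(\xi')\big]&\le\Ex\big[\ell\,\phi_R(\xi+\Delta)\big]\\
&\le\Ex|\ell\xi|+\big(2\,\Ex\ell^2\;\Ex T_R\big)^{1/2}.
\end{split}
\end{equation}
Here $\Ex|\ell\xi|\le C\Ex|\xi|<\infty$. So $\Ex T_R$ is bounded, and $\Delta\in L^2$. It follows that $\xi'-\xi\in L^2$ and $\ell\xi'\in L^1$. Dominated convergence in the first equality of \eqref{eq:huber} gives
\begin{equation}\label{eq:half}
\tfrac12\Ex\Delta^2=\Ex\big(\ell\xi'+\tfrac12\ell^2\big).
\end{equation}
By \eqref{eq:int} with $j=2$ and $\gamma=\eta-\xi^2/2$, the variable $\eta-\xi\log(1+|\xi|)$ is integrable. Furthermore
\[
\big|\xi'\log(1+|\xi'|)-\xi\log(1+|\xi|)\big|\le|\xi'-\xi|\big(1+\log(1+|\xi|+|\xi'|)\big),
\]
and the right side is integrable by the Cauchy--Schwarz inequality. Thus $\eta'-\eta$ is integrable, and it has mean zero by Lemma \ref{lem:cob}. The coefficient of $z^2$ in \eqref{eq:eigen} reads
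\[
\Ex_0\big(\eta'-\eta+\ell\xi'+\tfrac12\ell^2\big)=\kappa_2\log2 .
\]
Taking expectations and using \eqref{eq:half}, we obtain \eqref{eq:var}.

\textit{Step 5: The case $\Delta=0$.} We show by induction on $j=2,\dots,k$ that $\kappa(z)\equiv\theta z$ and $\zeta\equiv e^{\xi z}$ modulo $z^j$, for a suitable choice of the generator $v$. This is clear for $j=2$. Assume it for some $j<k$, and write $\zeta\equiv e^{\xi z}+\gamma z^j\pmod{z^{j+1}}$. Since $\xi'+\ell=\xi$, the coefficient of $z^j$ in \eqref{eq:eigen} gives
\[
\Ex_0(\gamma'-\gamma)=\kappa_j\log2 .
\]
Moreover $|H_j(\xi')-H_j(\xi)|\le C|\ell|(1+|\xi|+|\ell|)^{j-1}$. By \eqref{eq:int} and the bounded conditional moments of $\ell$, the difference $\gamma'-\gamma$ is therefore integrable. Lemma \ref{lem:cob} shows first that $\kappa_j=0$, and then that $\gamma$ is a constant $c$. Replacing $v$ by $(I+cN^j)v$ changes neither $\xi$ nor $\kappa$, and it makes $\gamma$ vanish. This completes the induction. So $\kappa\in\K$ in all cases, and $\zeta\in W\subset U$.
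\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, (i)$\Rightarrow$(iii)]
Condition (B) holds because $X(t)$ is full with exponent $B$ for $t\ne0$. Proposition \ref{prop:red} gives (A) and a model for $(E^\circ,D^\circ,B^\circ)$, which is also a model for $(E^\circ/a,D^\circ/a,B^\circ)$. Its projection onto a block $V_{h,b}$ along the other blocks is a model for $(E^\circ/a,(h/a)I+P,bI+N)$. Proposition \ref{prop:bound} yields all of (C) except the last requirement for $b=1$ and $h=a$. For that, restrict the model to an eigenline of $E^\circ/a$ with eigenvalue $1$ and apply Theorem \ref{thm:crit}.
\end{proof}

\begin{remark}
The proof of Proposition \ref{prop:red} begins with a symmetrization. Therefore the set of realizable triples stays the same if deterministic shifts are allowed in \eqref{eq:oss}, as for the wide-sense operator-self-similar fields of \cite{LX} and \cite{KS}.
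\end{remark}

\begin{thebibliography}{99}
\bibitem{BDW} H. Bierm\'e, O. Durieu and Y. Wang, \textit{Generalized operator-scaling random ball model}, arXiv:1807.00214.
\bibitem{BMS} H. Bierm\'e, M. M. Meerschaert and H.-P. Scheffler, \textit{Operator scaling stable random fields}, Stochastic Process. Appl. 117 (2007), 312--332.
\bibitem{DKS} G. Didier, S. Kanamori and F. Sabzikar, \textit{On multivariate fractional random fields: tempering and operator-stable laws}, arXiv:2002.09612.
\bibitem{DMP} G. Didier, M. M. Meerschaert and V. Pipiras, \textit{Exponents of operator self-similar random fields}, arXiv:1608.04650.
\bibitem{Fu} H. Furstenberg, \textit{Ergodic fractal measures and dimension conservation}, Ergodic Theory Dynam. Systems 28 (2008), 405--422.
\bibitem{HJV} W. N. Hudson, Z. J. Jurek and J. A. Veeh, \textit{The symmetry group and exponents of operator stable probability measures}, Ann. Probab. 14 (1986), 1014--1023.
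\bibitem{KP} J.-P. Kahane and J. Peyri\`ere, \textit{Sur certaines martingales de Benoit Mandelbrot}, Adv. Math. 22 (1976), 131--145.
\bibitem{KS} D. Kremer and H.-P. Scheffler, \textit{Operator-stable and operator-self-similar random fields}, arXiv:1711.08648.
\bibitem{LN} E. Le Donne and S. Nicolussi Golo, \textit{Metric Lie groups admitting dilations}, arXiv:1901.02559.
\bibitem{LX} Y. Li and Y. Xiao, \textit{Multivariate operator-self-similar random fields}, Stochastic Process. Appl. 121 (2011), 1178--1200.
\bibitem{MM} M. Maejima and J. D. Mason, \textit{Operator-self-similar stable processes}, Stochastic Process. Appl. 54 (1994), 139--163.
\bibitem{MS} M. M. Meerschaert and H.-P. Scheffler, \textit{Limit Distributions for Sums of Independent Random Vectors}, Wiley, New York, 2001.
\bibitem{PT} V. Pipiras and M. S. Taqqu, \textit{The structure of self-similar stable mixed moving averages}, Ann. Probab. 30 (2002), 898--932.
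\bibitem{ST90} G. Samorodnitsky and M. S. Taqqu, \textit{$(1/\alpha)$-self similar $\alpha$-stable processes with stationary increments}, J. Multivariate Anal. 35 (1990), 308--313.
\bibitem{ST} G. Samorodnitsky and M. S. Taqqu, \textit{Stable Non-Gaussian Random Processes}, Chapman \& Hall, New York, 1994.
\bibitem{Tak} S. Takenaka, \textit{Integral-geometric construction of self-similar stable processes}, Nagoya Math. J. 123 (1991), 1--12.
\end{thebibliography}

\end{document}
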